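\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\cang}[1]{\tilde\measuredangle^{#1}}
\DeclareMathOperator{\CBB}{CBB}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\md}{md}

\title{A short proof that distributional sectional curvature bounds imply Alexandrov bounds}
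\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sectional curvature of a $C^1$-Riemannian metric can be bounded either in the sense of distributions or by comparison with model planes. Er\"os, Kunzinger, Ohanyan and Vardabasso showed that a distributional lower (resp.\ upper) bound by $k$ makes the manifold locally $\CBB(k)$ (resp.\ locally $\CAT(k)$). We give an elementary proof of this theorem. After a convolution in a single chart, both cases follow from one identity for the second variation of length and a maximum principle on an interval. No commutator estimate, comparison theorem or globalization theorem is quoted. The argument also recovers their results for locally Lipschitz metrics.
\end{abstract}

\tableofcontents

\section{Introduction}

On a smooth Riemannian manifold, a bound on the sectional curvature can be read off from the distances between nearby points. Alexandrov geometry turns this into a definition for metric spaces \cite{AKP}. A metric tensor $g$ of class $C^1$ still determines a distance $d_g$, and it also has a curvature tensor in the sense of distributions \cite{LM}. One may therefore ask whether a bound on this tensor forces the corresponding bound on $(M,d_g)$.

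Er\"os, Kunzinger, Ohanyan and Vardabasso \cite[Thms.\ 3.1 and 3.7]{EKOV} proved that it does, for lower and for upper bounds, and with no loss in the constant. They first approximate $g$ by smooth metrics with almost the same curvature bound, using Friedrichs-type commutator estimates \cite{Graf,KOV}. The main difficulty is then to keep the comparison regions of the approximations from shrinking to a point. For lower bounds, they combine Toponogov's theorem with a quantitative globalization result of Plaut \cite{Plaut}. For upper bounds, they extend Klingenberg's homotopy lemma to incomplete manifolds, estimate the radii of simple connectedness, injectivity and convexity, and apply patchwork globalization \cite[9.30]{AKP}.

Our aim is to prove the same theorem without these tools. We keep the plan of smoothing and passing to the limit, and we carry it out by means of three observations. First, with all indices lowered, the second order part of the curvature tensor has constant coefficients. It commutes with convolution, so no commutator has to be estimated. Second, the comparison inequality for a given triangle involves the curvature only along geodesics from one vertex to the opposite side. We can thus prove it directly on a ball of fixed size, and nothing is left to globalize. Third, for upper bounds these geodesics have to depend smoothly on their endpoint. This follows by counting preimages under the exponential map, because the approximations have uniformly bounded Christoffel symbols.

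From Riemannian geometry we use only the Hopf--Rinow theorem, the two variation formulas for length, and the description of the critical points of $\exp$ by Jacobi fields (see \cite[Ch.\ 1]{CE}), together with the elementary geometry of the model planes.

The individual devices are known, and our contribution is to show that they suffice. That second derivatives enter the curvature linearly is used for smoothing in, e.g., \cite[Secs.\ 5, 6]{Schlichting}. Triangle comparison by a differential inequality for a modified distance is Karcher's method \cite{Karcher} (see also \cite{Meyer}, and \cite{AB} for both signs in a normal neighborhood). Support functions go back to Calabi \cite{Calabi}, and completing the square in the second variation to Legendre and Jacobi. The passage from triangles to quadruples is standard \cite[Chs.\ 8, 9]{AKP}. Our preimage count is an instance of Klingenberg's principle that only conjugate points and geodesic loops limit the injectivity radius \cite{Klingenberg}. Closest to this step is the work of Ikonen and Pandey \cite{IP}. They exclude short closed geodesics of certain conformally flat metrics by bounding their Euclidean curvature, and then use Klingenberg's lemma and patchwork globalization.

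Section \ref{sec:prelim} contains the definitions and the steps common to both bounds, namely the regularization (Subsection \ref{subsec:reg}) and the second variation identity with the maximum principle (Subsection \ref{subsec:smooth}). Lower bounds are treated in Subsection \ref{subsec:lower}, upper bounds in Subsection \ref{subsec:upper}, and Lipschitz metrics in Subsection \ref{subsec:lip}. Section \ref{sec:outlook} comments on the scope of the method.

\section{Preliminary notions and results}\label{sec:prelim}

\subsection{Distributional sectional curvature bounds}

Let $M$ be a smooth connected $n$-manifold and $g$ a Riemannian metric on $M$ of class $C^1$ or $C^{0,1}_\loc$. Completeness is not assumed. With $\Riem(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, we abbreviate
\[
\cR_g(X,Y):=g(\Riem(X,Y)Y,X),\qquad |X\wedge Y|_g^2:=|X|_g^2|Y|_g^2-g(X,Y)^2 .
\]
For smooth $X,Y$, the first expression is a distribution. Its second order terms are given by the product rule $g(\nabla_XZ,W)=X(g(Z,W))-g(Z,\nabla_XW)$, whose right-hand side makes sense for locally bounded $Z$ and smooth $X,W$ (cf.\ \cite{LM}).

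\begin{Definition}[Distributional bounds, \cite{EKOV}]
We say that $\sec\ge k$ (resp.\ $\sec\le k$) holds \emph{distributionally} if $\cR_g(X,Y)-k|X\wedge Y|_g^2$ is a non-negative (resp.\ non-positive) distribution for all smooth vector fields $X,Y$.
\end{Definition}

We only use this condition for constant fields $v,w\in\R^n$ in a chart, to which it applies after a cutoff. Write $\Gamma_g(v,w):=\nabla_vw$. The Koszul formula gives $g(\nabla_ww,v)=\partial_wg(v,w)-\frac12\partial_vg(w,w)$ and $g(\nabla_vw,v)=\frac12\partial_wg(v,v)$. The product rule therefore yields
\begin{equation}\label{eq:split}
\cR_g(v,w)-k|v\wedge w|_g^2=Pg+Q_g,
\end{equation}
where, suppressing $v,w$ from the notation,
\begin{align*}
Pg&:=\partial_v\partial_w\,g(v,w)-\tfrac12\partial_v^2\,g(w,w)-\tfrac12\partial_w^2\,g(v,v),\\
Q_g&:=|\Gamma_g(v,w)|_g^2-g\big(\Gamma_g(v,v),\Gamma_g(w,w)\big)-k|v\wedge w|_g^2 .
\end{align*}
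Here $P$ is linear with constant coefficients, and $Q_g$ is a continuous function of $(g,\partial g,v,w)$.

\subsection{Regularization in a chart}\label{subsec:reg}

Let $e$ be the Euclidean metric on $\R^n$, $|\cdot|$ its norm, and $B_r$ the open Euclidean ball of radius $r$ about $0$. Our comparison region will be
\[
U:=B_{1/64}.
\]
We call a smooth Riemannian metric $h$ on $\R^n$ \emph{controlled} if, at every point and for all $v\in\R^n$,
\begin{equation}\label{eq:controlled}
\tfrac12|v|\le|v|_h\le2|v|\qquad\text{and}\qquad|\Gamma_h(v,v)|\le\tfrac12|v|_h^2 .
\end{equation}

\begin{Proposition}[Approximating metrics]\label{prop:approx}
Let $g\in C^1$ satisfy $\sec\ge k$ (resp.\ $\le k$) distributionally, and let $p\in M$. After replacing $(g,k)$ by $(\lambda^2g,k/\lambda^2)$ for a large constant $\lambda$, we have $k<1$, and there are a chart onto $\R^n$ centered at $p$, controlled metrics $g_\eps$ and numbers $k_\eps$, $0<\eps<1$, such that
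\begin{enumerate}
\item[(i)] $\sec_{g_\eps}\ge k_\eps$ (resp.\ $\le k_\eps$) on $B_3$;
\item[(ii)] as $\eps\to0$, we have $k_\eps\to k$ and $d_{g_\eps}\to d_g$ pointwise on $U\times U$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Take a chart onto $\R^n$ with $p=0$ and $g(0)=e$. If we multiply the coordinates by $\lambda$, then $\lambda^2g$ has the coefficient matrix $x\mapsto g(x/\lambda)$, which tends to $e$ in $C^1_\loc$ as $\lambda\to\infty$. Its curvature bound is $k/\lambda^2$. Fix $\chi\in C_c^\infty(\R^n)$ with $\chi=1$ on $B_4$. After the replacement, we may thus assume that $k<1$ and that $\bar g:=e+\chi(g-e)$ is as close to $e$ in $C^1(\R^n)$ as we please. Put $g_\eps:=\bar g*\rho_\eps$, where $\rho_\eps\ge0$ is a standard mollifier supported in $B_\eps$. Since $\|g_\eps-e\|_{C^1}\le\|\bar g-e\|_{C^1}$, one choice of $\lambda$ makes $\bar g$ and all $g_\eps$ satisfy \eqref{eq:controlled}.

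As $P$ commutes with convolution, \eqref{eq:split} gives
\[
\cR_{g_\eps}(v,w)-k|v\wedge w|_{g_\eps}^2
=\big(\cR_{\bar g}(v,w)-k|v\wedge w|_{\bar g}^2\big)*\rho_\eps+\big(Q_{g_\eps}-Q_{\bar g}*\rho_\eps\big).
\]
The first term on the right is non-negative (resp.\ non-positive) on $B_3$, because $\bar g=g$ on $B_4$. Let $\delta_\eps$ be the supremum of the absolute value of the second term over $B_3$ and all $e$-orthonormal pairs $v,w$. Since $\bar g\in C^1$, both $Q_{g_\eps}$ and $Q_{\bar g}*\rho_\eps$ tend to $Q_{\bar g}$ uniformly on this set, so $\delta_\eps\to0$. Such pairs satisfy $|v\wedge w|_{g_\eps}^2\ge\frac1{16}$. Hence (i) holds with $k_\eps:=k-16\delta_\eps$ (resp.\ $k+16\delta_\eps$).

Finally, $g_\eps\to\bar g$ uniformly on $\R^n$, so $d_{g_\eps}\to d_{\bar g}$ pointwise. For both $g$ and $\bar g$, a straight segment in $U$ has length less than $\frac1{16}$, whereas a curve that starts in $U$ and leaves $B_3$ has length greater than $1$. Therefore $d_{\bar g}=d_g$ on $U\times U$.
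\end{proof}

\subsection{Synthetic sectional curvature bounds}

Let $\mathbb M^2(\kappa)$ be the complete simply connected surface of curvature $\kappa$, with distance written $|\tilde x\tilde y|$. A \emph{model triangle} for points $x,y,z$ of a metric space $(X,d)$ is a triple $\tilde x,\tilde y,\tilde z\in\mathbb M^2(\kappa)$ with the same mutual distances. Its angle at $\tilde x$ is the \emph{model angle} $\cang{\kappa}(x;y,z)\in[0,\pi]$. This angle is defined if $x\ne y,z$ and, in case $\kappa>0$, the perimeter is less than $2\pi/\sqrt\kappa$. In our proofs $\kappa<1$ and all distances are at most $1$, so the perimeter condition always holds.

Let $\sn$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. Set $\ct:=\sn'/\sn$ and $\md(r):=\int_0^r\sn$. Then
\begin{equation}\label{eq:trig}
\ct'=-\kappa-\ct^2,\qquad \md''=\sn'=1-\kappa\md .
\end{equation}
For $\kappa<1$, the function $\sn$ is positive on $(0,1]$, so $\md$ is strictly increasing on $[0,1]$. If two sides $a,b$ of a triangle in $\mathbb M^2(\kappa)$ enclose the angle $\alpha$, the third side $c$ is given by the law of cosines
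\begin{equation}\label{eq:cos}
\md(c)=\md(a-b)+\sn(a)\sn(b)(1-\cos\alpha).
\end{equation}
In particular, $\alpha$ is increasing in $c$ and continuous in $(a,b,c,\kappa)$.

\begin{Definition}[Curvature bounded below and above, \cite{AKP,EKOV}]
A quadruple $(p,x_1,x_2,x_3)$ in $X$ satisfies \emph{$\CBB(\kappa)$-comparison} if
\begin{equation}\label{eq:CBB}
\cang{\kappa}(p;x_1,x_2)+\cang{\kappa}(p;x_2,x_3)+\cang{\kappa}(p;x_3,x_1)\le2\pi .
\end{equation}
A quadruple $(p_1,p_2,x_1,x_2)$ satisfies \emph{$\CAT(\kappa)$-comparison} if, for $(i,j)=(1,2)$ or for $(i,j)=(2,1)$,
\begin{equation}\label{eq:CAT}
\cang{\kappa}(p_i;x_1,x_2)\le\theta_i:=\cang{\kappa}(p_i;p_j,x_1)+\cang{\kappa}(p_i;p_j,x_2).
\end{equation}
Nothing is required if one of the angles involved is undefined. The space $X$ is \emph{locally} $\CBB(\kappa)$ (resp.\ $\CAT(\kappa)$) if it is covered by open sets in which all quadruples satisfy the respective comparison. It is \emph{variably} $\CBB$ (resp.\ $\CAT$) if this holds with $\kappa$ depending on the open set.
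\end{Definition}

\begin{Remark}[Scaling and limits]\label{rem:limit}
Only quadruples of distinct points need to be checked, since otherwise an angle is undefined or the inequality is trivial. Both comparisons are unchanged when $(d,\kappa)$ is replaced by $(\lambda d,\kappa/\lambda^2)$. For a fixed quadruple of distinct points, with distances at most $1$ and $\kappa<1$, both are closed conditions on $\kappa$ and the six distances, by the continuity of model angles.
\end{Remark}

\subsection{Two lemmas on smooth metrics}\label{subsec:smooth}

In this subsection, $h$ is a controlled metric and $\kappa<1$. By \eqref{eq:controlled}, $h$ is complete, so any two points are joined by a minimizing geodesic. Moreover,
\begin{equation}\label{eq:stay}
\text{every geodesic of length at most $1$ that starts in $U$ stays in $B_3$.}
\end{equation}

Let $\sigma\colon[0,r]\to\R^n$ be a unit speed geodesic with $0<r\le1$, and let $V$ be a smooth normal field along $\sigma$ with $V(0)=0$. Writing $V'$ for the covariant derivative, we get from \eqref{eq:trig} that
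\[
|V'|_h^2-\kappa|V|_h^2=\big(\ct\,|V|_h^2\big)'+|V'-\ct\,V|_h^2\qquad\text{on }(0,r].
\]
Since $V(0)=0$, the field $\ct\,V$ is bounded and $\ct\,|V|_h^2$ tends to $0$ at $0$. Integration gives
\begin{equation}\label{eq:index}
I(V):=\int_0^r\big(|V'|_h^2-\cR_h(V,\sigma')\big)\,ds=\ct(r)|V(r)|_h^2+E(V),
\end{equation}
where
\begin{equation}\label{eq:E}
E(V):=\int_0^r|V'-\ct\,V|_h^2\,ds+\int_0^r\big(\kappa|V|_h^2-\cR_h(V,\sigma')\big)\,ds .
\end{equation}
Curvature will enter only through the sign of $E$. If $\sec_h\le\kappa$ along $\sigma$, then $E(V)\ge0$ for every $V$. If $\sec_h\ge\kappa$ along $\sigma$, then $E(V)\le0$ whenever $V'=\ct\,V$.

\begin{Lemma}[Second variation]\label{lem:variation}
Let $\gamma$ be a unit speed geodesic. For $t$ near $t_0$, let $\sigma_t\colon[0,r]\to\R^n$ be a smooth family of curves from a fixed point $x$ to $\gamma(t)$, with $\sigma_{t_0}=\sigma$ as above. Let $L(t)$ be the length of $\sigma_t$, and $V$ the normal part of $\partial_t\sigma_t|_{t=t_0}$. Then $F:=\md\circ L$ satisfies
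\[
F'(t_0)=\sn(r)\,h(\gamma'(t_0),\sigma'(r)),\qquad (F''+\kappa F)(t_0)=1+\sn(r)E(V).
\]
\end{Lemma}

\begin{proof}
All functions of $t$ are evaluated at $t_0$. The first variation formula reads $L'=h(\gamma',\sigma'(r))$. This gives the first claim, and also $|V(r)|_h^2=1-(L')^2$. The second variation formula reads $L''=I(V)$; it has no boundary terms because one endpoint is fixed and the other moves along a geodesic. By \eqref{eq:index} and \eqref{eq:trig},
\[
F''=\sn'(r)(L')^2+\sn(r)L''=\sn'(r)+\sn(r)E(V)=1-\kappa F+\sn(r)E(V).\qedhere
\]
\end{proof}

By a \emph{triangle} $(x,\gamma)$ we mean three distinct points $x,y,z\in U$ together with a minimizing unit speed geodesic $\gamma\colon[0,\ell]\to\R^n$ from $y$ to $z$. The side $\gamma$ may leave $U$, and we extend it as a geodesic when needed. Since $d_h<\frac1{16}$ on $U\times U$,
\begin{equation}\label{eq:size}
\ell<\tfrac1{16},\qquad d_h(x,\gamma(t))<\tfrac18,\qquad|\gamma(t)-x|<\tfrac14\qquad(0\le t\le\ell).
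\end{equation}
Let $\tilde x$ and $\tilde\gamma$ be the corresponding vertex and side of a model triangle, and put
\[
f(t):=\md\big(d_h(x,\gamma(t))\big),\qquad\tilde f(t):=\md\big(|\tilde x\,\tilde\gamma(t)|\big).
\]
Formula \eqref{eq:cos}, with $a=d_h(x,y)$ and $b=t$, shows that $\tilde f$ is smooth and
\begin{equation}\label{eq:model}
\tilde f''+\kappa\tilde f=1,\qquad\tilde f'(0)=-\sn(d_h(x,y))\cos\cang{\kappa}(y;x,z).
\end{equation}

\begin{Lemma}[Maximum principle]\label{lem:max}
Let $(x,\gamma)$ be a triangle. Suppose that for each $t_0\in(0,\ell)$ with $\gamma(t_0)\ne x$ there is a smooth function $F$ near $t_0$ such that $F(t_0)=f(t_0)$ and
\[
F\ge f,\qquad(F''+\kappa F)(t_0)\le1 .
\]
Then $f\ge\tilde f$ on $[0,\ell]$. The same holds with the last three inequalities reversed.
\end{Lemma}

\begin{proof}
If $x\in\gamma([0,\ell])$, then $\tilde x$ is the corresponding point of $\tilde\gamma$, and $f=\tilde f$. Otherwise, suppose that $(f-\tilde f)/\cos$ has a negative minimum $-m$ on $[0,\ell]$, attained at $t_0$. This point is interior, since $f=\tilde f$ at both ends. The function $u:=F-\tilde f+m\cos$ is non-negative near $t_0$ and vanishes at $t_0$. Hence
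\[
0\le u''(t_0)=(u''+\kappa u)(t_0)\le m(\kappa-1)\cos t_0<0,
\]
which is absurd. For the reversed statement, use $\tilde f-f$ and $\tilde f-F$ in place of $f-\tilde f$ and $F-\tilde f$.
\end{proof}

\section{Distributional bounds imply Alexandrov bounds}

\subsection{Lower curvature bounds}\label{subsec:lower}

\begin{Theorem}[Lower bounds in $C^1$]\label{thm:lower}
Let $g$ be a $C^1$-Riemannian metric on a smooth connected manifold $M$, and let $k\in\R$. If $\sec\ge k$ holds distributionally, then $(M,d_g)$ is locally $\CBB(k)$.
\end{Theorem}

We first treat controlled metrics, choosing a variation for which the square in \eqref{eq:E} vanishes.

\begin{Proposition}\label{prop:lower}
Let $h$ be controlled, $\kappa<1$, and $\sec_h\ge\kappa$ on $B_3$. Then all quadruples in $(U,d_h)$ satisfy $\CBB(\kappa)$-comparison.
\end{Proposition}

\begin{proof}
Let $(x,\gamma)$ be a triangle, and let $t_0\in[0,\ell]$ with $\gamma(t_0)\ne x$. Take any minimizing unit speed geodesic $\sigma\colon[0,r]\to\R^n$ from $x$ to $\gamma(t_0)$. It lies in $B_3$ by \eqref{eq:size} and \eqref{eq:stay}. Let $W$ be the parallel field along $\sigma$ with $W(r)=\gamma'(t_0)$, and set
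\[
\sigma_t(s):=\exp_{\sigma(s)}\Big((t-t_0)\frac{\sn(s)}{\sn(r)}W(s)\Big).
\]
This curve joins $x$ to $\gamma(t)$. So the function $F$ of Lemma \ref{lem:variation} satisfies $F\ge f$ near $t_0$, with equality at $t_0$. The field $V$ is $\sn$ times a parallel field, whence $V'=\ct\,V$ and $E(V)\le0$. Lemmas \ref{lem:variation} and \ref{lem:max} now give $f\ge\tilde f$.

Next take $t_0=0$, and let $\alpha$ be the $h$-angle at $y$ between $-\sigma'(r)$ and $\gamma'(0)$. For small $t\ge0$ we have $F\ge f\ge\tilde f$, with equality at $0$. By Lemma \ref{lem:variation} and \eqref{eq:model},
\[
-\sn(r)\cos\alpha=F'(0)\ge\tilde f'(0)=-\sn(r)\cos\cang{\kappa}(y;x,z).
\]
That is, $\cang{\kappa}(y;x,z)\le\alpha$.

Given distinct $p,x_1,x_2,x_3\in U$, let $v_i$ be the initial direction of a minimizing geodesic from $p$ to $x_i$. We have shown that $\cang{\kappa}(p;x_i,x_j)\le\angle(v_i,v_j)$ for $i\ne j$. This implies \eqref{eq:CBB}, because
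\[
\angle(v_1,v_2)\le\angle(v_1,-v_3)+\angle(-v_3,v_2)=2\pi-\angle(v_1,v_3)-\angle(v_3,v_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Given $p\in M$, apply Proposition \ref{prop:approx}. For small $\eps$ we have $k_\eps<1$, so all quadruples in $(U,d_{g_\eps})$ satisfy $\CBB(k_\eps)$-comparison by Proposition \ref{prop:lower}. By Remark \ref{rem:limit}, we may let $\eps\to0$ and undo the scaling. Thus all quadruples in the neighborhood $U$ of $p$ satisfy $\CBB(k)$-comparison for $d_g$.
\end{proof}

\subsection{Upper curvature bounds}\label{subsec:upper}

\begin{Theorem}[Upper bounds in $C^1$]\label{thm:upper}
Let $g$ be a $C^1$-Riemannian metric on a smooth connected manifold $M$, and let $k\in\R$. If $\sec\le k$ holds distributionally, then $(M,d_g)$ is locally $\CAT(k)$.
\end{Theorem}

Now $E$ has the right sign for every variation. To obtain $F\le f$, however, we have to vary through minimizing geodesics.

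\begin{Lemma}[Smooth dependence of geodesics]\label{lem:exp}
Let $h$ be controlled, $\kappa<1$, and $\sec_h\le\kappa$ on $B_3$. Let $x\in U$ and $\Omega:=\{q:|q-x|<\frac14\}$. Then there is a smooth map $\xi\colon\Omega\to T_x\R^n$ with $\exp_x\xi(q)=q$ and $|\xi(q)|_h=d_h(x,q)$.
\end{Lemma}

\begin{proof}
Let $D:=\{v\in T_x\R^n:|v|_h\le1\}$. A critical point of $\exp_x$ in $D$ would give a normal Jacobi field $J\not\equiv0$ with $J(0)=0$ and $J(r)=0$, along a unit speed geodesic of length $r\in(0,1]$ in $B_3$. Integration by parts gives $I(J)=0$, so $E(J)=0$ by \eqref{eq:index}. Both integrals in \eqref{eq:E} are non-negative, so $J'=\ct\,J$. Then $J'(r)=0$, and hence $J\equiv0$. Thus $\exp_x$ has no critical points in $D$.

For $v\in D$, the geodesic $c(s):=\exp_x(sv)$ has Euclidean acceleration $|\ddot c|=|\Gamma_h(\dot c,\dot c)|\le\frac12|v|_h^2$. By Taylor's formula,
\[
|\exp_xv-x|\ge|v|-\tfrac14|v|_h^2\ge\tfrac14|v|_h .
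\]
So $\exp_x(\partial D)$ does not meet $\Omega$, and $0$ is the only preimage of $x$ in $D$. By the inverse function theorem and the compactness of $D$, the number of preimages in $D$ of a point $q\in\Omega$ is finite and locally constant in $q$. It equals $1$ at $x$, and hence on all of $\Omega$. The unique preimage $\xi(q)$ is smooth in $q$, again by the inverse function theorem. Since $d_h(x,q)<1$, a minimizing geodesic from $x$ to $q$, parametrized on $[0,1]$, has its initial velocity in $D$. This velocity must be $\xi(q)$.
\end{proof}

\begin{Proposition}\label{prop:upper}
Let $h$ be controlled, $\kappa<1$, and $\sec_h\le\kappa$ on $B_3$. Then all quadruples in $(U,d_h)$ satisfy $\CAT(\kappa)$-comparison.
\end{Proposition}

\begin{proof}
Let $(x,\gamma)$ be a triangle. By \eqref{eq:size}, $\gamma$ lies in the set $\Omega$ of Lemma \ref{lem:exp}. For $t_0\in(0,\ell)$ with $r:=d_h(x,\gamma(t_0))>0$, apply Lemma \ref{lem:variation} to $\sigma_t(s):=\exp_x\big(\frac sr\,\xi(\gamma(t))\big)$. These curves are minimizing and lie in $B_3$, so $F=f$ and $E(V)\ge0$. The reversed form of Lemma \ref{lem:max} gives $f\le\tilde f$, that is,
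\begin{equation}\label{eq:thin}
d_h(x,\gamma(t))\le|\tilde x\,\tilde\gamma(t)|\qquad(0\le t\le\ell).
\end{equation}

Now let $p_1,p_2,x_1,x_2\in U$ be distinct, and let $\gamma$ be a minimizing geodesic from $p_1$ to $p_2$. We may assume $\theta_1,\theta_2<\pi$, since otherwise \eqref{eq:CAT} is trivial. Draw the model triangles $\tilde p_1\tilde p_2\tilde x_1$ and $\tilde p_1\tilde p_2\tilde x_2$ on opposite sides of their common side $\tilde\gamma$. The segment $[\tilde x_1\tilde x_2]$ meets the line through $\tilde p_1$ and $\tilde p_2$. For $i=1,2$, it also lies in the convex sector of angle $\theta_i$ at $\tilde p_i$ spanned by $\tilde x_1$ and $\tilde x_2$. It therefore meets the line between $\tilde p_1$ and $\tilde p_2$, in some point $\tilde\gamma(t)$. By \eqref{eq:thin},
\[
d_h(x_1,x_2)\le d_h(x_1,\gamma(t))+d_h(x_2,\gamma(t))\le|\tilde x_1\tilde\gamma(t)|+|\tilde x_2\tilde\gamma(t)|=|\tilde x_1\tilde x_2|.
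\]
The triangle $\tilde p_1\tilde x_1\tilde x_2$ has the angle $\theta_1$ at $\tilde p_1$. Since the angle increases with the opposite side, $\cang{\kappa}(p_1;x_1,x_2)\le\theta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Given $p\in M$, apply Proposition \ref{prop:approx}. For small $\eps$, all quadruples in $(U,d_{g_\eps})$ satisfy $\CAT(k_\eps)$-comparison by Proposition \ref{prop:upper}. Let $\eps\to0$ and undo the scaling, using Remark \ref{rem:limit}.
\end{proof}

\subsection{Locally Lipschitz metrics}\label{subsec:lip}

The same proof gives the two remaining theorems of \cite{EKOV}, numbered 3.6 and 3.12 there.

\begin{Theorem}[Variable bounds in $C^{0,1}_\loc$]
Let $g$ be a locally Lipschitz Riemannian metric on a smooth connected manifold $M$. Suppose that each point has a neighborhood on which $\sec$ is distributionally bounded below (resp.\ above) by some constant. Then $(M,d_g)$ is variably $\CBB$ (resp.\ variably $\CAT$).
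\end{Theorem}

\begin{proof}
Follow the proof of Proposition \ref{prop:approx} in a chart on which a bound by $k$ holds, with the $W^{1,\infty}$-norm in place of the $C^1$-norm. The only assertion that may fail is $\delta_\eps\to0$. In its place, the formula for $Q$ gives $\delta_\eps\le C(\|\partial\bar g\|_\infty^2+|k|)$, with $C$ depending only on $n$. For large $\lambda$, the rescaled data therefore satisfy $|k|+16\delta_\eps\le\frac12$ for all $\eps$. Apply Proposition \ref{prop:lower} with $\kappa=-\frac12$ (resp.\ Proposition \ref{prop:upper} with $\kappa=\frac12$) to $g_\eps$, and conclude by Remark \ref{rem:limit}.
\end{proof}

\section{Conclusion \& outlook}\label{sec:outlook}

Both halves of the theorem of \cite{EKOV} come from the sign of the single quantity \eqref{eq:E}. Under a lower bound one chooses a variation that makes the square vanish, and under an upper bound one discards the square. In both cases the comparison region is the same coordinate ball, whose size is determined by $n$, $k$ and a $C^1$-bound for $g$ in a chart with $g(p)=e$.

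The continuity of $\partial g$ was needed only to obtain $\delta_\eps\to0$, so the argument does not decide whether the constant $k$ is preserved for Lipschitz metrics. The bound on the Christoffel symbols in \eqref{eq:controlled} was used only in Lemma \ref{lem:exp}. The longer injectivity radius argument of \cite{EKOV} does not need such a bound, and may therefore be the better starting point for upper bounds below Lipschitz regularity. We have not addressed the converse implication conjectured in \cite{EKOV}. For lower Ricci bounds, both directions are treated in \cite{MR}.

\end{document}
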